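\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Zero-Overhead Fountain Communication with Short Packets using Concatenated Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper constructs fountain codes that recover $k$ packets from exactly $k$ received packets in linear time, with packets of only polylogarithmic length. For failure probability $\delta$ and packets of $L\ge(\log(k/\delta))^{O(1)}$ bits, each encoded packet is generated in $O(L)$ bit operations, while precoding and decoding take $O(kL)$ bit operations. No linear fountain code has zero overhead when $L<\frac12\log(1/\delta)$. For $\delta\le 1/k$, the packet length is therefore optimal up to the value of the exponent.
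\end{abstract}

\section{Introduction}\label{SectionI}

A digital fountain \cite{Byers98} turns a message of $k$ packets into an unlimited stream of packets of the same length. It is called {\it ideal} \cite{Mitzenmacher04} if it has three properties. Each encoded packet costs a constant number of packet operations. Any $k$ received packets suffice for decoding, so that the reception overhead is zero. Decoding costs $O(k)$ packet operations. Since packets in a network do not grow in proportion to the file being sent, one would like these properties to hold for packets that are very short compared with $k$.

Each published construction gives up one of the three properties. Reed--Solomon codes have zero overhead, but their work per bit grows with $k$ even with fast transforms \cite{Lin14}. The linear-time codes of Alon and Luby \cite{Alon96} and of Guruswami and Indyk \cite{Guruswami05} need $(1+\epsilon)k$ packets, at a cost that depends on $\epsilon$. LT codes \cite{Luby02} have overhead $O(\sqrt{k}\log^2(k/\delta))$ and use $O(\log(k/\delta))$ operations per packet, where $\delta$ is the failure probability. For Raptor codes \cite{Shokrollahi06}, the two figures are $\epsilon k$ and $O(\log(1/\epsilon))$. Sakata, Kasai and Sakaniwa \cite{Sakata14} showed that spatial coupling makes the {\it relative} overhead vanish at bounded degree. Windowed codes \cite{Studholme06} and RaptorQ codes \cite{Shokrollahi11} need only a few extra packets, but they rely on Gaussian elimination and have no linear bound on the decoding time. Zigzag decodable codes \cite{Sung13}, and their fountain version due to Nozaki \cite{Nozaki16}, replace field multiplications by shifts. This lengthens the packets, and the fountain version retains an overhead proportional to $k$.

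Concatenation \cite{Forney66} was brought to fountain communication by Wang and Luo \cite{Wang09}, who studied error exponents over memoryless channels. Their encoder applies an outer code and protects each outer symbol by its own inner fountain code. A random switch decides which inner code supplies the next transmission. Whatever the erasures are, every inner code then receives a binomially distributed share of the symbols. Edmonds and Luby \cite{Edmonds17} used a related random assignment to a hierarchy of bundles, with overhead $\epsilon k$. In the scheme of \cite{Wang09}, the fluctuation of the shares is a loss, because an inner code with too few symbols fails and the surplus of another goes unused. Zero overhead requires every surplus packet to make up for a missing one elsewhere. Between two halves of the inner codes the imbalance is already of order $\sqrt{k}$, and short packets cannot pay for elimination on a system of that dimension.

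In this paper, we show that the random switch leads to an ideal fountain with packets of $(\log(k/\delta))^{O(1)}$ bits. To our knowledge, no published code achieves this. We make the inner codes slightly too large, so that none of them has a surplus. Each inner decoder then reports an affine subspace of small dimension. The outer code, a randomly mixed interleaved Reed--Solomon code, resolves all these subspaces at once. The resulting linear system is Cauchy-like, so the work that depends on the erasure pattern is quasi-linear in $k$. The work on the data is brought down to linear by Strassen's algorithm.

Several ingredients are borrowed. Erasure of a subspace in each block is the erasure model of sum-rank codes \cite{Martinez19}. The inversion of Cauchy-like matrices follows \cite{PanZheng00}\cite{Pan01}. The inner code combines superconcentrators with random coefficients \cite{Cheung13}\cite{Li23}, zigzag decoding \cite{Sung13}, arithmetic by cyclic shifts \cite{Blaum93}, and a variant of the isolation lemma \cite{MVV87}. Obtaining a systematic encoder by running the decoder is an idea from \cite{Shokrollahi06}.

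Section \ref{SectionII} describes the model and the complexity measure. Section \ref{SectionIII} presents the inner codes. The concatenated code and the main results appear in Section \ref{SectionIV}, and Section \ref{SectionV} treats several transmitters and receivers. Proofs are collected in the appendix. All logarithms are to base two.

\section{Fountain Communication Model}\label{SectionII}

A message consists of $k$ packets of $L$ bits each. The encoder and the decoder share a random variable $\theta=(\theta_0,\theta_1,\theta_2,\ldots)$ with independent components, which selects a code from a library. The encoder first {\it precodes} the message into a stored state. For any positive integer $i$, it can then {\it generate} the $i^{th}$ encoded packet, also of $L$ bits, from the state, $\theta_0$ and $\theta_i$. The code is {\it linear} if, for each $\theta$, every encoded packet is an $\F_2$-linear function of the message.

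The set $\N$ of indices of the packets that reach the receiver is called the schedule. As in \cite{Wang09}, the schedule is arbitrary, is independent of $\theta$, and is known only to the decoder. The code has {\it zero overhead} if the decoder operates with $|\N|=k$. Its failure probability is
\begin{equation}\label{ErrorProb}
P_e=\sup_{\N,\,|\N|=k}\Pr\nolimits_\theta\{\mbox{some message is not recovered from its packets in }\N\}.
\end{equation}

Running {\it time} is counted in bit operations on a random access machine. Adding two strings costs their length plus the length of their addresses, and reading $\theta_i$ costs its length. No credit is taken for word parallelism. A family of zero-overhead codes is {\it ideal} if generation takes time $O(L)$, and precoding and decoding take time $O(kL)$. All constants hidden in $O(\cdot)$ are absolute.

Each of our procedures has two stages. The {\it planning} stage looks at $\theta$ and the packet indices, but not at the data, and writes a straight-line program of XOR instructions. The second stage runs that program on the data. The number of bit XORs in a program is called its {\it cost}. Running time includes both stages.

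\section{Shift-XOR Fountain Codes}\label{SectionIII}

The inner codes have linear cost, but their packet length and planning time are polynomial in their dimension. Let $\lambda\ge\lambda_0$ be an integer, where $\lambda_0$ is a sufficiently large absolute constant. Let $\ell$ be the smallest number of the form $2\cdot3^a$ with $\ell\ge\lambda^{325}$, and put
\begin{equation}\label{Field}
P(t)=t^{\ell}+t^{\ell/2}+1,\qquad \F=\F_2[t]/(P(t)),\qquad \Lambda=\lambda^3 .
\end{equation}
Then $\F$ is a field in which multiplication by a power of $t$ costs $O(\ell)$. An inner packet is a vector in $\F^\Lambda$. An inner message of $b$ packets is a vector $x\in\F^D$, where $D=b\Lambda$.

Two standard objects are needed, and both are specified in Appendix \ref{Tools}. The first is a superconcentrator of linear size. The second is a binary matrix $E_s$ with $s$ columns that can be applied in $O(s)$ additions. For every $x\ne0$, at least a constant fraction $\eta$ of the entries of $E_sx$ are nonzero.

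The encoder is a directed acyclic graph. Its {\it trunk} is a superconcentrator with $D$ inputs, called sources, and $4D$ outputs. Packet $i$ has its own {\it branch}, which is a superconcentrator with $2\Lambda$ inputs and $\Lambda$ outputs. The branch outputs are called sinks. Each branch input is fed by one edge from a trunk output, chosen uniformly and independently. The sources hold the entries of $x$. The value $\xi_v$ of any other vertex is defined by
\begin{equation}\label{Vertex}
t^{\tau_v}\xi_v=\sum_{\mbox{\scriptsize edges }(u,v)}t^{\tau_{uv}}\xi_u .
\end{equation}
Here $\tau_v=0$ for a sink. All other exponents are independent and uniform on $\{1,\ldots,W\}$, with $W=2\lambda^{54}$.

We add a correction of low rank. Let $q=\lceil16\lambda/\eta\rceil$. Let $V$ consist of $q$ uniformly chosen rows of $E_D$, and let $C$ be uniform in $\F^{q\times q}$. Let $U_i$ be a $\Lambda\times q$ matrix in which each column is zero with probability $1/2$, and is otherwise the transpose of a uniformly chosen row of $E_\Lambda$. All these choices are independent. The $i^{th}$ packet is
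\begin{equation}\label{InnerCode}
g_i(x)=(\xi_v)_{v\mbox{\scriptsize\ a sink of branch }i}+U_iCVx .
\end{equation}

\begin{theorem}\label{Theorem1}
Let $1\le b\le3\lambda^{50}$. After a preprocessing of $x$ of cost $O(D\ell)$, each packet $g_i(x)$ can be computed at cost $O(\Lambda\ell)$. For every set $\mathcal I$ of $b$ indices, with probability at least $1-5\cdot2^{-\lambda}$, the $\F$-linear map $x\mapsto(g_i(x))_{i\in\mathcal I}$ is bijective and the planning stage finds a program of cost $O(D\ell)$ for its inverse. Each planning stage finishes, or reports failure, in time $\lambda^{O(1)}$.
\end{theorem}

Appendix \ref{ProofTheorem1} contains the proof.

\section{Concatenated Fountain Codes}\label{SectionIV}

Given $k\ge1$ and $0<\delta<1$, set
\begin{equation}\label{Lambda}
\lambda=\max\{\lambda_0,\lceil\log(36k/\delta)\rceil\}.
\end{equation}
If $k<\lambda^{50}$, we use a single inner code with $b=k$ and no outer checks. Otherwise, define
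\begin{equation}\label{Parameters}
J=\lfloor k/\lambda^{50}\rfloor,\qquad r=\lambda^{26},\qquad b=\lceil k/J\rceil+r,\qquad m=(Jb-k)\Lambda .
\end{equation}
Let $\rho$ be the smallest power of two with $\rho\ge(2r+1)\Lambda$. These numbers satisfy
\begin{equation}\label{Sizes}
\lambda^{50}\le k/J<2\lambda^{50},\qquad b\le3\lambda^{50},\qquad \rho\le6\lambda^{29},\qquad m\le J\rho\le k\le 2^\lambda .
\end{equation}

An outer codeword is a tuple $X=(X_1,\ldots,X_J)$ of inner messages that satisfies $m$ linear checks. To define them, fix $2J$ distinct elements $\alpha_1,\ldots,\alpha_J,\beta_1,\ldots,\beta_J$ of $\F$. Let $S$ consist of $q_o=\lceil8\rho/\eta\rceil$ uniformly chosen rows of $E_D$, and let $R_1,\ldots,R_J$ be uniform in $\F^{\rho\times q_o}$, all independently. Concatenate the vectors
\begin{equation}\label{Checks}
\sum_{j=1}^J\frac{R_jSX_j}{\beta_h+\alpha_j}\in\F^\rho,\qquad h=1,\ldots,J,
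\end{equation}
and let $\Phi(X)$ be the first $m$ entries of the result. The outer code is the kernel of $\Phi$.

For packet $i$, the random switch draws $Z_i$ uniformly from $\{1,\ldots,J\}$, and the encoder sends $g_i(X_{Z_i})$. Thus $\theta_i$ consists of $Z_i$, $U_i$ and the random choices in branch $i$. The remaining randomness belongs to $\theta_0$. It includes $b$ further independent maps $g_{-1},\ldots,g_{-b}$ of the form (\ref{InnerCode}), which describe {\it virtual} packets that are never sent.

Suppose that $z_j$ of the $k$ received packets come from $X_j$. With high probability, $0\le b-z_j\le2r+1$ for all $j$. The decoder completes these packets by the first $b-z_j$ virtual ones, whose contents form an unknown vector $a_j\in\F^{d_j}$, with $d_j=(b-z_j)\Lambda\le\rho$. By Theorem \ref{Theorem1}, with high probability the inner messages consistent with the received packets are exactly
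\begin{equation}\label{Affine}
X_j=X_j^0+M_ja_j,\qquad a_j\in\F^{d_j}.
\end{equation}
Here $X_j^0$ is the output of the inner decoder when $a_j=0$, and $M_j$ is an injective matrix that does not depend on the data. Since $\sum_jz_j=k$, we have $\sum_jd_j=m$ however the shares fluctuate. The condition $\Phi(X)=0$ is therefore a {\it square} system
\begin{equation}\label{OuterSystem}
Ka=\Phi(X^0),\qquad a=(a_1,\ldots,a_J).
\end{equation}
The decoder solves it, and runs the inner decoders again with the correct $a_j$ to obtain $X$.

The precoder applies this decoder to the schedule $\{1,\ldots,k\}$, with the message in place of the received packets. It thereby finds the outer codeword whose first $k$ packets are the message. A receiver that has recovered $X$ obtains the message by generating those $k$ packets. Longer packets are cut into slices, all of which use the same code.

\begin{theorem}\label{Theorem2}
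There is an absolute constant $c\ge2$ with the following property. Let $k\ge1$ and $0<\delta<1$, and let $\lambda$ be given by (\ref{Lambda}). For every $L\ge3\lambda$, there is a linear zero-overhead fountain code with $P_e\le\delta$ whose worst-case running times are
\begin{equation}\label{Times}
O(L+\lambda^c)\ \mbox{ per generated packet},\qquad O\big(k(L+\lambda^c)\big)\ \mbox{ for precoding and decoding}.
\end{equation}
More precisely, for each schedule of size $k$, with probability at least $1-\delta$ every message is decoded correctly and also coincides with its encoded packets $1,\ldots,k$.
\end{theorem}

Appendix \ref{ProofTheorem2} contains the proof. Taking $L\ge\lambda^c$ in (\ref{Times}) gives the main consequence.

\begin{corollary}\label{Corollary1}
Ideal fountain codes with $P_e\le\delta$ exist for every packet length $L\ge\lambda^c$. In particular, if $1/\delta$ is polynomial in $k$, packets of $O(\log^ck)$ bits suffice.
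\end{corollary}

The choice of $r$ reflects two competing needs. It must exceed $\sqrt b$ in order to absorb the fluctuation of $z_j$. On the other hand, solving (\ref{OuterSystem}) involves dense $\rho\times\rho$ matrices for every inner code, and $\rho^2$ is then larger than $D$. Strassen's algorithm, applied to $\rho$ slices at once, reduces the work per slice to $O(\rho^{1.81})$, which is smaller than $D$.

The next theorem shows that zero overhead is impossible without some growth of the packet length, regardless of complexity.

\begin{theorem}\label{Theorem3}
Every linear zero-overhead fountain code with $k\ge2$ satisfies $P_e\ge4^{-L}$.
\end{theorem}

Appendix \ref{ProofTheorem3} contains the proof. For $k\ge2$ and $\delta\le1/k$, we have $\lambda=O(\log(1/\delta))$. In this range the condition $L\ge3\lambda$ in Theorem \ref{Theorem2} is necessary for linear codes up to a constant factor. The length in Corollary \ref{Corollary1} is within a fixed power of the minimum.

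\section{Rate Compatible and Rate Combining Communication}\label{SectionV}

In the terminology of \cite{Wang09}, communication is rate compatible if receivers that know different parts of the message pay only for the parts they lack. It is rate combining if a receiver collects its packets from several transmitters. For packet erasures, our codes support both without any loss. Let the transmitters share $\theta$ and the message, and assign them disjoint sets of indices larger than $k$.

\begin{corollary}\label{Corollary2}
Consider $n$ receivers. Each holds an arbitrary subset of the message packets, and collects from the transmitters exactly as many packets as it is missing. Assume that all these index sets are independent of $\theta$. With probability at least $1-n\delta$, every receiver recovers the message within the time given in (\ref{Times}).
\end{corollary}

Indeed, message packet $i$ is also encoded packet $i$, so each receiver holds a schedule of size $k$. The claim follows from Theorem \ref{Theorem2} and the union bound. Replacing $\delta$ by $\delta/n$ keeps the required packet length polylogarithmic in $n$.

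\section{Conclusions}\label{SectionVI}

We combined a random switch with an outer code that corrects subspace erasures. The resulting fountain codes have zero overhead, constant work per transmitted bit and linear decoding time, for packets of polylogarithmic length. The result is asymptotic: the exponent $c$ is large, and we have not tried to optimize it. For $L=O(\log k)$ the codes still have zero overhead, but their running time is only quasi-linear. Whether linear time is possible at that length remains open.

\appendix
\subsection{Tools}\label{Tools}

Besides Chernoff--Hoeffding bounds, we use the Schwartz--Zippel lemma: a nonzero polynomial of total degree $d$ vanishes at a uniform point over $\F$ with probability at most $d/|\F|$. We also use the following known facts. The objects and programs in (F1)--(F3) can be constructed in polynomial time.

(F1) For $\ell=2\cdot3^a$, the polynomial $P$ in (\ref{Field}) is irreducible over $\F_2$ \cite{vanLint99}. It divides $t^{3\ell/2}+1$. Multiplication by any integer power of $t$ is thus a cyclic shift followed by a reduction, and costs $O(\ell)$. Multiplication by an arbitrary constant of $\F$ costs $O(\ell\log^2\ell)$ \cite{Schonhage77}.

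(F2) A superconcentrator is a simple directed acyclic graph, with inputs of in-degree zero and outputs of out-degree zero, in which any set of inputs is joined to any equally large set of outputs by vertex-disjoint paths. For $n_1$ inputs and $n_2$ outputs, there is one with $O(n_1+n_2)$ vertices and edges. It is obtained by deleting terminals from the graphs of \cite{Gabber81}.

(F3) There is a constant $\eta>0$ such that, for every $s$, some binary linear code of dimension $s$, length $O(s)$ and relative distance at least $\eta$ can be encoded with $O(s)$ XORs \cite{Spielman96}. We write its encoding map as $x\mapsto E_sx$. By the transposition principle \cite{BCS97}, $E_s^T$ can also be applied with $O(s)$ additions. Expanding in a basis over $\F_2$ shows that the distance bound holds over every field of characteristic two.

(F4) If $\rho$ is a power of two, two $\rho\times\rho$ matrices can be multiplied in $O(\rho^{2.81})$ field operations \cite{Strassen69}. A Cauchy matrix $(1/(\beta_h+\alpha_j))$ with at most $n$ rows and columns can be multiplied by a vector in $O(n\log^3(2n))$ field operations \cite{Pan01}. In both algorithms, once the left factor is fixed, the right factor undergoes only additions and multiplications by constants. A square Cauchy matrix with distinct nodes is nonsingular.

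\begin{lemma}\label{Lemma1}
Let $\mathcal V$ be a vector space of dimension at most $d$. Consider $q$ independent random linear functionals, each of which is nonzero at any given nonzero vector with probability at least $p$. If $pq\ge8d$, their common kernel in $\mathcal V$ is trivial with probability at least $1-e^{-d}$.
\end{lemma}

\begin{IEEEproof}
While the common kernel is nontrivial, the next functional lowers its dimension with conditional probability at least $p$. The failure probability is thus at most $\Pr\{\mathrm{Bin}(q,p)<d\}\le e^{-pq/8}\le e^{-d}$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{Theorem1}}\label{ProofTheorem1}

\begin{IEEEproof}
Fix $\mathcal I$. The matrix of $x\mapsto(g_i(x))_{i\in\mathcal I}$ is $G=G_0+UCV$, where $G_0$ maps the source values to the sink values and $U$ is the stack of the matrices $U_i$. Although $G$ may be dense, the equations (\ref{Vertex}) are sparse. The idea is that the random shifts allow them to be solved one bit at a time, once a few terms have been set aside.

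Part I writes down the sparse system, and Part II selects the terms to be set aside. Part III solves the remaining system at linear cost. Part IV restores the missing terms and totals the costs.

{\bf Part I: }
Consider the trunk together with the $b$ branches in $\mathcal I$. This graph has $D$ sources and $D$ sinks. Let $H$ be the square matrix with a row for each vertex that is not a source, and a column for each vertex that is not a sink. Its entry $(v,u)$ is $t^{\tau_{uv}}$ for an edge $(u,v)$. Its entry $(v,v)$ is $t^{\tau_v}$ when $v$ is neither a source nor a sink. All other entries are zero. The order $s$ of $H$ and the number of its nonzero entries are both $O(D)$. Hence both are at most $n_0=\lambda^{54}$, and $W=2n_0$.

Let $\Pi$ extract the source coordinates of a vector. Let $\iota$ place a vector of length $D$ in the sink rows, with zeros elsewhere. By (\ref{Vertex}), the equation $H\xi=\iota y$ holds exactly when $\xi$ lists the vertex values generated by $x=\Pi\xi$ and $G_0x=y$. In particular, $H$ and $G_0$ have the same nullity.

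Regard the nonzero entries of $H$ as the edges of a bipartite graph $\Gamma$ between rows and columns. We show that $\Gamma$ is likely to have a perfect matching. Process the branches in turn. Each branch examines its inputs one by one, and claims the trunk output feeding the input if that output is still unclaimed. It stops after $\Lambda$ claims. At most $D$ of the $4D$ trunk outputs are ever claimed, so each attempt succeeds with conditional probability at least $3/4$. The probability that some branch makes fewer than $\Lambda$ claims in $2\Lambda$ attempts is at most $be^{-\Lambda/4}\le2^{-\lambda}$.

Assume that all branches succeed. By (F2), vertex-disjoint paths lead from the sources to the $D$ claimed outputs, and continue through the branches to all the sinks. Match row $v$ to column $u$ for every edge $(u,v)$ on these paths. Match row $v$ to column $v$ for every vertex on no path. This is a perfect matching of $\Gamma$. We now condition on the graph, which leaves the exponents independent and uniform.

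{\bf Part II: }
Give each edge of $\Gamma$ its exponent as weight. Call an edge {\it ambiguous} if it lies in some, but not all, perfect matchings of minimum weight. Scan the edges in a fixed order, and delete an edge if it is ambiguous in the current graph. This takes polynomial time. A deletion shrinks the family of minimum-weight matchings and leaves it nonempty. An edge that was not ambiguous when scanned therefore never becomes ambiguous. Hence the final graph has a unique perfect matching of minimum weight.

Fix edges $f_1,\ldots,f_\lambda$, listed in scanning order, and condition on the weights of all other edges. Suppose that these are the first $\lambda$ deleted edges. Then $f_h$ is ambiguous in $\Gamma_h=\Gamma\setminus\{f_1,\ldots,f_{h-1}\}$. Its weight must equal $w'-w''$, where $w'$ is the least weight of a perfect matching of $\Gamma_h$ avoiding $f_h$, and $w''$ is the least total weight of the other edges in a perfect matching of $\Gamma_h$ containing $f_h$. Neither $w'$ nor $w''$ depends on the weights of $f_1,\ldots,f_h$. Taking $h=\lambda,\lambda-1,\ldots,1$ determines the $\lambda$ weights one after another. Summing over the choice of the edges gives
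\begin{equation}
\Pr\{\mbox{at least $\lambda$ deletions}\}\le\binom{n_0}{\lambda}W^{-\lambda}\le2^{-\lambda}.
\end{equation}
Assume that fewer than $\lambda$ edges are deleted. Let $H_*$ be $H$ with the deleted entries set to zero.

{\bf Part III: }
Permute the columns of $H_*$ so that the unique minimum-weight matching lies on the diagonal, and divide each row by its diagonal entry. A nonzero off-diagonal entry $(v,u)$ becomes $t^{\gamma(v,u)}$ with $|\gamma(v,u)|<W$. View it as an arc from $v$ to $u$ of length $\gamma(v,u)$. Every directed cycle has positive length, since otherwise exchanging along it would give a second matching of no larger weight.

Let $\pi(u)\in[-sW,0]$ be the least length of a possibly empty path ending at $u$. Then $\pi(u)\le\pi(v)+\gamma(v,u)$ for every arc. Multiply row $v$ by $t^{\pi(v)}$ and column $u$ by $t^{-\pi(u)}$. We obtain a matrix $A(t)$ over $\F_2[t]$ with unit diagonal. Its nonzero entries are monomials of degree between $0$ and $\Delta=2n_0W$. Note that
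\begin{equation}\label{LongField}
(s\Delta)^2\le16\lambda^{324}\le\ell .
\end{equation}
Cycle lengths have not changed, so the arcs of degree zero form an acyclic graph. Thus $A(0)$ is unit triangular after reordering. The polynomial $\det A(t)$ has constant term $1$ and degree at most $s\Delta<\ell$. It is nonzero in $\F$, and so $A$ and $H_*$ are invertible over $\F$.

We next solve $A\zeta=y$ over $\F$, representing field elements by polynomials of degree less than $\ell$. For a vector $Q$ of $s$ polynomials of degree less than $\Delta$, let $\zeta(y,Q)$ be the solution of degree less than $\ell$ of
\begin{equation}
A\zeta\equiv y+PQ\pmod{t^\ell}.
\end{equation}
Its coefficients are found by substitution, in order of increasing degree and, within one degree, in the triangular order of $A(0)$. This costs $O(D\ell)$. The remainder
\begin{equation}
\varepsilon(y,Q)=t^{-\ell}\big(A\zeta(y,Q)+y+PQ\big)
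\end{equation}
is a vector of polynomials of degree less than $\Delta$. It is $\F_2$-linear in $(y,Q)$ and also costs $O(D\ell)$. If it vanishes, then $A\zeta=y+PQ$ as polynomials, and hence $A\zeta=y$ over $\F$.

The map $T:Q\mapsto\varepsilon(0,Q)$ on $\F_2^{s\Delta}$ is injective. Indeed, $TQ=0$ gives $A\zeta=0$ over $\F$, so $\zeta=0$, $PQ=0$ and $Q=0$. The planning stage computes $T^{-1}$. The program computes $Q=T^{-1}\varepsilon(y,0)$, for which $\varepsilon(y,Q)=0$, and then outputs $\zeta(y,Q)$. By (\ref{LongField}), applying $T^{-1}$ costs at most $\ell$. Including the row and column scalings, $H_*^{-1}$ is applied at cost $O(D\ell)$.

{\bf Part IV: }
Since $H$ and $H_*$ differ in fewer than $\lambda$ entries, the nullity $d$ of $G_0$ is less than $\lambda$. A row of $V$ is nonzero at a given nonzero vector with probability at least $\eta$. A column of $U$ has nonzero inner product with a given nonzero $y=(y_i)_{i\in\mathcal I}$ with probability at least $\eta/2$. To see this, choose $i$ with $y_i\ne0$ and condition on the other blocks. The contribution of block $i$ is zero with probability at least $1/2$ and nonzero with probability at least $\eta/2$. One of these two events makes the total nonzero.

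By Lemma \ref{Lemma1}, except with probability $2e^{-\lambda}$, the matrix $V$ is injective on $\ker G_0$ and $U^T$ is injective on $\ker G_0^T$. Assume this, and change bases so that $G_0=\mathrm{diag}(I_{D-d},0)$. The last $d$ rows $\bar U$ of $U$ and the last $d$ columns $\bar V$ of $V$ then have rank $d$. Choose $C_0$ with $\bar UC_0\bar V=I_d$. For an indeterminate $\sigma$, taking the factor $\sigma$ out of the last $d$ rows gives
\begin{equation}
\det(G_0+\sigma UC_0V)=\sigma^d+\mbox{terms of higher degree}.
\end{equation}
Hence $\det G$ is a nonzero polynomial in the entries of $C$. It vanishes with probability at most $D2^{-\ell}\le2^{-\lambda}$. All the exceptional events together have probability at most $5\cdot2^{-\lambda}$.

Let $\hat H=H+\iota UCV\Pi$. As in Part I, $\hat H\xi=\iota y$ holds exactly when $\xi$ is generated by $x=\Pi\xi$ and $Gx=y$. Thus $\hat H$ is invertible and $G^{-1}=\Pi\hat H^{-1}\iota$. Collecting the deleted entries and the correction, write $\hat H=H_*+U'V'$, where $U'$ has fewer than $\lambda+q$ columns. In characteristic two, the Woodbury identity reads
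\begin{equation}\label{Woodbury}
\hat H^{-1}=H_*^{-1}+H_*^{-1}U'\big(I+V'H_*^{-1}U'\big)^{-1}V'H_*^{-1}.
\end{equation}
The middle inverse exists because $\hat H$ is invertible, and it is computed during planning.

By (F3), $V$ is applied with $O(D)$ additions, and each $U_i$ with $O(\Lambda+q)=O(\Lambda)$ additions through $E_\Lambda^T$. The matrix $C$ and the middle factor of (\ref{Woodbury}) need $O(\lambda^2)$ general multiplications. These cost $O(\lambda^2\ell\log^2\ell)=O(\Lambda\ell)$. So $G^{-1}$ is applied at cost $O(D\ell)$.

For encoding, the preprocessing evaluates the trunk and $CVx$ at cost $O(D\ell)$. A packet needs only its branch and $U_i$, at cost $O(\Lambda\ell)$. Finally, planning consists of weighted matching, shortest paths and linear algebra on objects of size $\lambda^{O(1)}$. It reports failure if there is no perfect matching, if $\lambda$ edges are deleted, or if $\hat H$ is singular.
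\end{IEEEproof}

\subsection{Proof of Theorem \ref{Theorem2}}\label{ProofTheorem2}

\begin{IEEEproof}
The main point is that $K$ is never written down. Both $K$ and its inverse are described by matrices with only $\rho$ columns. Part I shows that all leading principal minors of $K$ are nonzero with high probability. Part II computes the short description of $K^{-1}$. Part III bounds the cost of the programs, and Part IV deals with arbitrary $L$. In Parts I--III we assume $k\ge\lambda^{50}$.

{\bf Part I: }
Fix a schedule of size $k$. Because it is independent of the switch, each $z_j$ is binomial with mean $k/J$. By (\ref{Sizes}) and Chernoff's bound,
\begin{equation}
\Pr\{|z_j-k/J|>r\}\le2\exp\left(-\frac{r^2}{3k/J}\right)\le2e^{-\lambda^2/6}\le2e^{-\lambda}.
\end{equation}
Condition on switch values with $|z_j-k/J|\le r$ for all $j$. Then $0\le d_j\le\rho$. The received and virtual packets of $X_j$ now form a fixed set of $b$ indices. By Theorem \ref{Theorem1}, the inner decoder for this set exists except with probability $5\cdot2^{-\lambda}$. Condition also on inner codes for which all $J$ decoders exist. This fixes the matrices $M_j$. By Lemma \ref{Lemma1} with $d=\rho$, each $SM_j$ is injective except with probability $e^{-\rho}\le e^{-\lambda}$.

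Condition on an $S$ for which all of them are injective. The matrices $R_jSM_j\in\F^{\rho\times d_j}$ are then independent and uniform. List their columns, block after block, as $B_1,\ldots,B_m$, and let $j(v)$ be the block containing $B_v$. For $1\le u\le m$, put $h(u)=\lceil u/\rho\rceil$, and let $A_u\in\F^\rho$ be the unit vector whose nonzero position is congruent to $u$ modulo $\rho$. By (\ref{Checks}) and (\ref{Affine}),
\begin{equation}\label{CauchyLike}
K_{uv}=\frac{A_u^TB_v}{\beta_{h(u)}+\alpha_{j(v)}} .
\end{equation}

The leading principal minor of order $n$ is a polynomial of degree at most $n$ in the entries of the $B_v$. To see that it is nonzero, substitute $B_v=A_v$. Then $K_{uv}=0$ unless $u\equiv v\pmod\rho$, so the minor splits into one square block for each residue class. Within a class, the values $h(u)$ are distinct. So are the values $j(v)$, because each $j$ owns at most $\rho$ consecutive columns. Every block is therefore a Cauchy matrix with distinct nodes, and is nonsingular.

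Since $m\le2^\lambda$ and $\ell\ge3\lambda$, some leading minor vanishes with probability at most $m^22^{-\ell}\le2^{-\lambda}$. Call the schedule {\it good} if none of the exceptional events above occurs. We have shown that
\begin{equation}\label{Bad}
\Pr\{\mbox{the schedule is not good}\}\le(8J+1)2^{-\lambda}\le9k2^{-\lambda}.
\end{equation}
For a good schedule, $K$ is invertible. By (\ref{Affine}) and (\ref{OuterSystem}), every assignment of values to its $k$ packets then comes from exactly one outer codeword.

{\bf Part II: }
Let $A$ and $B$ be the $m\times\rho$ matrices with rows $A_u^T$ and $B_v^T$. Let $D_\beta=\mathrm{diag}(\beta_{h(u)})$ and $D_\alpha=\mathrm{diag}(\alpha_{j(v)})$. Equation (\ref{CauchyLike}) is equivalent to
\begin{equation}\label{Displacement}
D_\beta K+KD_\alpha=AB^T .
\end{equation}
We say that $K$ is Cauchy-like with generators $(A,B)$. Nodes may repeat, but no row node equals a column node. A matrix of this form is a sum of $\rho$ Cauchy matrices, with repeated and scaled rows and columns. By (F4), if it has at most $n$ rows and columns, it or its transpose can be multiplied by a vector in $O(\rho n\log^3(2n))$ field operations.

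Put $\tilde A=K^{-1}A$ and $\tilde B=K^{-T}B$, with rows $\tilde A_v^T$ and $\tilde B_u^T$. Multiplying (\ref{Displacement}) by $K^{-1}$ on both sides gives
\begin{equation}\label{Inverse}
(K^{-1})_{vu}=\frac{\tilde A_v^T\tilde B_u}{\alpha_{j(v)}+\beta_{h(u)}} .
\end{equation}
So $K^{-1}$ is Cauchy-like with generators $(\tilde A,\tilde B)$.

We compute these generators by the recursion of \cite{PanZheng00}, which we spell out because our nodes repeat. It applies to any Cauchy-like matrix $K$ of order $n$ with nonzero leading minors. The case $n=1$ is immediate. Otherwise, split $K$ into four blocks, with $K_{11}$ of order $\lceil n/2\rceil$, and recursively obtain generators of $K_{11}^{-1}$. Define
\begin{equation}
P_1=\begin{bmatrix}K_{21}K_{11}^{-1}&I\end{bmatrix},\qquad
P_2=\begin{bmatrix}K_{11}^{-1}K_{12}\\ I\end{bmatrix},\qquad
K'=K_{22}+K_{21}K_{11}^{-1}K_{12}.
\end{equation}
We have $P_1K=\begin{bmatrix}0&K'\end{bmatrix}$ and $KP_2=\left[\begin{smallmatrix}0\\K'\end{smallmatrix}\right]$. Multiply (\ref{Displacement}) by $P_1$ on the left and by $P_2$ on the right. This shows that $K'$ is Cauchy-like, with the nodes of $K_{22}$ and generators $(P_1A,P_2^TB)$. Its leading minors are ratios of leading minors of $K$, hence nonzero. A second recursive call gives generators of $K'^{-1}$. Finally, $\tilde A$ and $\tilde B$ are computed from
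\begin{equation}
K^{-1}=\mathrm{diag}(K_{11}^{-1},0)+P_2K'^{-1}P_1 .
\end{equation}

Apart from the two recursive calls, this takes $O(\rho)$ products of Cauchy-like matrices with vectors. The total is $O(\rho^2m\log^4(2m))$ field operations, which take time $k\lambda^{O(1)}$. Planning the inner decoders and forming the matrices $R_jSM_j$ take time $\lambda^{O(1)}$ for each $j$. A schedule that is not good is detected along the way, a vanishing minor appearing as a zero pivot. The procedure then stops, and a precoder that stops stores $X=0$.

{\bf Part III: }
We process $\rho$ slices of $\Lambda$ field elements together, which amounts to packets of $L_1=\rho\Lambda\ell$ bits.

Cut $\Phi(X^0)$ into pieces $\phi_h$ according to $h(u)$. Let $\tilde B_{(h)}$ consist of the rows of $\tilde B$ with $h(u)=h$, and let $\tilde A_{(j)}$ consist of the rows of $\tilde A$ with $j(v)=j$. These blocks have size at most $\rho\times\rho$. By (\ref{Inverse}), the solution of (\ref{OuterSystem}) is
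\begin{equation}\label{Solve}
a_j=\tilde A_{(j)}\sum_h\frac{\tilde B_{(h)}^T\phi_h}{\alpha_j+\beta_h}.
\end{equation}
Precoding and decoding thus consist of three kinds of work.

First, there are the two rounds of inner decoding, the products $SX_j^0$, the inner preprocessing, and the generation of at most $k$ packets. By Theorem \ref{Theorem1} and (F3), these cost $O(JD\ell\rho)=O(kL_1)$, since $Jb\le3k$.

Second, there are the multiplications by $R_j$, $\tilde B_{(h)}^T$ and $\tilde A_{(j)}$. With the $\rho$ slices arranged as columns, they form $O(J)$ products of $\rho\times\rho$ matrices. By (F1) and (F4), they cost $O(J\rho^{2.81}\ell\log^2\ell)$.

Third, there are the sums in (\ref{Checks}) and (\ref{Solve}). Each needs one product with a Cauchy matrix of size at most $J\times J$ for every coordinate and every slice. They cost $O(\rho^2J\lambda^3\ell\log^2\ell)$.

Now $kL_1\ge J\lambda^{53}\rho\ell$, $\rho\le6\lambda^{29}$ and $\log\ell=O(\log\lambda)$. The last two costs, divided by $kL_1$, are therefore
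\begin{equation}
O\left(\frac{(\rho^{1.81}+\rho\lambda^3)\log^2\ell}{\lambda^{53}}\right)
=O\left(\frac{(\lambda^{52.49}+\lambda^{32})\log^2\lambda}{\lambda^{53}}\right)=O(1).
\end{equation}
Hence precoding and decoding cost $O(kL_1)$, and their programs are planned in time $k\lambda^{O(1)}$. Generating packet $i$ uses only the stored preprocessing of $X_{Z_i}$. It costs $O(L_1)$ and is planned in time $\lambda^{O(1)}$.

{\bf Part IV: }
If $k<\lambda^{50}$, the bounds just obtained and (\ref{Bad}) follow directly from Theorem \ref{Theorem1}, with $b=k$ and $L_1=\Lambda\ell$. In both cases $L_1=\lambda^{O(1)}$.

Write $L=\nu L_1+L'$, where $\nu\ge0$ is an integer and $3\lambda\le L'<L_1+3\lambda$. For the first $\nu L_1$ bits of the packets, we use $\nu$ copies of the code with the same $\theta$. Each program is planned once, and each of its instructions is executed on strings of $\nu$ bits. Precoding and decoding therefore take time $O(k\nu L_1)+k\lambda^{O(1)}$, and generation takes time $O(\nu L_1)+\lambda^{O(1)}$. The failure probability does not depend on $\nu$.

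For the last $L'$ bits, we use the construction of Section \ref{SectionIV} with $\Lambda=1$ over the field of order $2^{L'}$, which can be built in time $\lambda^{O(1)}$ \cite{Shoup90}. The inner maps $g_i$ are now independent uniform linear functionals. Any $b$ of them are dependent with probability at most $b2^{-L'}\le2^{-\lambda}$. Parts I and II used only the inner failure bound, the inequalities (\ref{Sizes}), and a field of characteristic two whose degree lies between $3\lambda$ and $\lambda^{O(1)}$. They therefore apply here as well. The inner codes are inverted by Gaussian elimination, and (\ref{Checks}) and (\ref{Solve}) are evaluated by (F4). This part of the code takes time $k\lambda^{O(1)}$ for precoding and decoding, and time $\lambda^{O(1)}$ per generated packet. Taking $c$ large enough gives (\ref{Times}).

Suppose that the schedules $\{1,\ldots,k\}$ and $\N$ are good for both parts of the code. For every message, the precoder finds the outer codeword whose first $k$ packets are that message, and the decoder recovers this codeword from $\N$. By (\ref{Bad}) and (\ref{Lambda}), the supposition fails with probability at most $36k2^{-\lambda}\le\delta$.
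\end{IEEEproof}

\subsection{Proof of Theorem \ref{Theorem3}}\label{ProofTheorem3}

\begin{IEEEproof}
Draw $i_1,\ldots,i_k$ independently and uniformly from $\{1,\ldots,n\}$. Fix $\theta$ and $i_1,\ldots,i_{k-2}$. The messages on which these $k-2$ packets vanish contain a subspace $\mathcal V$ of dimension $2L$ over $\F_2$. For each index $i$, choose a nonzero $w(i)\in\mathcal V$ on which packet $i$ vanishes. There are fewer than $4^L$ possible values, so $w(i_{k-1})=w(i_k)$ with probability at least $4^{-L}$. In that event, this message and the zero message produce the same $k$ packets, and one of them is not recovered.

The indices are distinct except with probability at most $k^2/n$. Averaging over $\theta$, some schedule of size $k$ fails with probability at least $4^{-L}-k^2/n$. Letting $n\to\infty$ completes the proof.
\end{IEEEproof}

\end{document}
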